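\documentclass[12pt]{article}

\usepackage{amsmath, amsfonts, amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{exa}[thm]{Example}
\numberwithin{equation}{section}

\newcommand{\bC}{{\mathbf C}}
\newcommand{\bN}{{\mathbf N}}
\newcommand{\bT}{{\mathbf T}}
\newcommand{\bZ}{{\mathbf Z}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cB}{{\mathcal B}}
\newcommand{\cE}{{\mathcal E}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cK}{{\mathcal K}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\ga}{\gamma}
\newcommand{\Ga}{\Gamma}
\newcommand{\de}{\delta}
\newcommand{\ep}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\si}{\sigma}
\newcommand{\ph}{\varphi}
\newcommand{\ro}{\varrho}
\newcommand{\ti}{\widetilde}
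\newcommand{\rG}{{\rm G}}
\newcommand{\Ret}{{\rm Re}\,}
\newcommand{\diag}{{\rm diag}}
\newcommand{\bsq}{$\;\:\square$\medskip}

\begin{document}

\begin{center}
{\Large \bf Complete asymptotics of Fisher-Hartwig determinants\\[0.5ex]
with perturbations in the corners}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\medskip
\begin{quote}
\footnotesize{We consider Toeplitz matrices whose symbol has finitely many Fisher-Hartwig singularities with
arbitrary complex exponents on a smooth background, and we add arbitrary blocks of fixed size in the four corners.
We prove an asymptotic expansion of the determinant to all orders. It is a sum over the integer shifts of the
exponents, and the leading coefficient of each summand is explicit. For the zero perturbation this is the
conjectured periodic form of the full Fisher-Hartwig expansion. We then characterize the symbols for which the
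known limit formula for the quotient of the perturbed and unperturbed determinants holds, and we give a
generically sharp bound for the decay of the quotient when the limit is zero.

\smallskip
MSC 2020: Primary 47B35; Secondary 15A15, 15B05, 41A60

Keywords: Toeplitz determinant, Fisher-Hartwig symbol, corner perturbation}
\end{quote}

\section{Introduction}\label{S1}

Let $T_n$ be the $n\times n$ version of the skew-symmetric matrix
\begin{equation}
T_6=\frac{2}{\pi}\left(\begin{array}{rrrrrr}
0 & 1 & 0 & 1/3 & 0 & 1/5\\
-1 & 0 & 1 & 0 & 1/3 & 0\\
0 & -1 & 0 & 1 & 0 & 1/3\\
-1/3 & 0 & -1 & 0 & 1 & 0\\
0 & -1/3 & 0 & -1 & 0 & 1\\
-1/5 & 0 & -1/3 & 0 & -1 & 0
\end{array}\right).\label{T6}
\end{equation}
Its determinant is zero for odd $n$. Basor and Tracy \cite{BT} found that for even $n$ it is asymptotically
$c_*\sqrt{2/n}$, where $c_*=\rG(1/2)^2\rG(3/2)^2$ and $\rG$ is the Barnes function. Now add $1$ to the upper-right
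and to the lower-left entry. As we shall see, this exchanges the parities: the determinant becomes
$2c_*\sqrt{2/n}+O(n^{-3/2})$ for odd $n$ and $O(n^{-3/2})$ for even $n$. Thus the effect of the corners is not
just a constant factor.

Here is the general setting. For a function or distribution $a$ on the unit circle $\bT$ with Fourier coefficients
$a_k$, put $T_n(a)=(a_{j-k})_{j,k=1}^n$ and $D_n(a)=\det T_n(a)$. Given a $2m\times 2m$ matrix $E$ with
$m\times m$ blocks $E_{jk}$, we form the $n\times n$ matrix
\[E_n=\begin{pmatrix} E_{11} & 0 & E_{12}\\ 0&0&0\\ E_{21}&0&E_{22}\end{pmatrix},\]
and we ask for the asymptotics of $\det(T_n(a)+E_n)$. B\"ottcher, Fukshansky, Garcia, and Maharaj \cite{BFGM}
proved that
\begin{equation}
\lim_{n\to\infty}\frac{\det(T_n(a)+E_n)}{D_n(a)}=\det(I+SE),\label{limit}
\end{equation}
with an explicit block diagonal matrix $S$, if $a$ is piecewise continuous with invertible Toeplitz operator, and
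also if $a\ge0$ and $a,\log a\in L^1$. For a single pure Fisher-Hartwig singularity and $m=1$ they obtained finer
results, which show that the corners may change the power of $n$. This leaves out general non-Hermitian
Fisher-Hartwig symbols, and it leaves open the order of growth when the limit (\ref{limit}) is zero.

These questions cannot be answered without the lower order terms of unperturbed Fisher-Hartwig determinants.
The leading term was conjectured in \cite{FH} and established in increasing generality by Widom \cite{Wid},
Basor \cite{Bas}, B\"ottcher and Silbermann \cite{BS85}, and Ehrhardt \cite{Ehr}, who also admitted distributions.
Deift, Its, and Krasovsky \cite{DIK} proved the Basor-Tracy conjecture, which covers the nondegenerate cases
with several terms of the same size. Kozlowski \cite{Koz} computed the first corrections and conjectured that the
subleading oscillating terms arise from the leading one by integer shifts of the exponents; see also \cite{PGM}.
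For two jumps, a form of this conjecture to all orders is stated in \cite{IAC,IA}. Ivanov and Abanov \cite{IA}
checked it to the tenth order and posed its proof, for two jumps and for general Fisher-Hartwig symbols, as an open
problem. We are not aware of an earlier proof.

In Section \ref{S2} we state the main result, an expansion of $\det(T_n(a)+E_n)$ to all orders for every
Fisher-Hartwig symbol with $C^\infty$ background and every $E$. The case $E=0$ is the conjecture just mentioned.

The proof has four steps. Section \ref{S3} contains an exact formula for smooth symbols, and Section \ref{S4}
treats one pure singularity. In Section \ref{S5} we combine the two to obtain the expansion for small imaginary
exponents. In Section \ref{S6} we pass to all exponents. The point is that an error which is holomorphic in the
exponents, polynomially bounded, and smaller than every power of $n$ on a small cube is smaller than every power
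of $n$ everywhere.

Section \ref{S7} returns to (\ref{limit}). We determine the Fisher-Hartwig symbols for which it is true, and we
show how the dimension of the kernel of $I+SE$ governs the drop in the growth. Throughout, the singular points are
fixed and the background is $C^\infty$; we do not address merging singularities or minimal smoothness.

\section{The expansion}\label{S2}

Let $\bN=\{1,2,\ldots\}$, $\xi_\de(t)=(1-1/t)^\de$, and $\eta_\ga(t)=(1-t)^\ga$. If $\Ret(\de+\ga)>-1$, then
$\xi_\de\eta_\ga$ is in $L^1$ and
\[(\xi_\de\eta_\ga)_k=(-1)^k\frac{\Ga(1+\de+\ga)}{\Ga(1+\de+k)\Ga(1+\ga-k)}.\]
For $\de+\ga\notin-\bN$ these numbers define a distribution, which depends holomorphically on $(\de,\ga)$ and
coincides with the function $\xi_\de\eta_\ga$ away from $t=1$.

Fix distinct points $t_1,\ldots,t_r\in\bT$ and a function $b\in C^\infty(\bT)$ without zeros and with winding number
zero. Write $b=Gb_-b_+$, where
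\[G=e^{(\log b)_0},\qquad b_\pm(t)=\exp\sum_{k\ge1}(\log b)_{\pm k}t^{\pm k},\]
and put $\cE(b)=\exp\sum_{k\ge1}k(\log b)_k(\log b)_{-k}$.
Let $\Omega$ be the set of all $z=(\de_j,\ga_j)_{j=1}^r\in\bC^{2r}$ such that $\de_j+\ga_j\notin-\bN$ for all $j$.
The general Fisher-Hartwig symbol is
\[a(t)=a_z(t)=b(t)\prod_{j=1}^r(\xi_{\de_j}\eta_{\ga_j})(t/t_j),\qquad z\in\Omega.\]
The factors have disjoint singular supports, so the product is well defined. It is an integrable function if
$\Ret(\de_j+\ga_j)>-1$ for all $j$. The Fisher-Hartwig exponent and constant are $\si(z)=\sum_j\de_j\ga_j$ and
\begin{align*}
C(z)&=C_0(z)\prod_{j}\frac{\rG(1+\de_j)\rG(1+\ga_j)}{\rG(1+\de_j+\ga_j)},\\
C_0(z)&=\cE(b)\prod_j b_+(t_j)^{-\de_j}b_-(t_j)^{-\ga_j}\prod_{i\ne j}(1-t_i/t_j)^{-\de_i\ga_j}.
\end{align*}
The function $C$ is holomorphic on $\Omega$ and vanishes exactly when some $\de_j$ or $\ga_j$ lies in $-\bN$.
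From the power series $a_+=b_+\prod_j\eta_{\ga_j}(t/t_j)$ in $t$ and $a_-=b_-\prod_j\xi_{\de_j}(t/t_j)$ in $1/t$ we build
\begin{equation}
L=\diag\big(T_m(a_-^{-1}),T_m(a_+^{-1})\big),\qquad R=\diag\big(T_m(a_+^{-1}),T_m(a_-^{-1})\big).\label{LR}
\end{equation}
The blocks are triangular with unit diagonal, and their entries are polynomials in $z$. We write $L(z),R(z)$ when
necessary.

For $k\in\bZ^r$ put
\[z_k=(\de_j-k_j,\ga_j+k_j)_{j=1}^r,\quad \om_k=\prod_jt_j^{k_j},\quad \ell(k)=\sum_jk_j,\quad |k|^2=\sum_jk_j^2.\]
Since $\xi_{\de-1}\eta_{\ga+1}=-t\,\xi_\de\eta_\ga$, we have
\begin{equation}
a_z=(-1)^{\ell(k)}\om_k\,t^{-\ell(k)}a_{z_k},\qquad
\si(z_k)=\si(z)+\sum_jk_j(\de_j-\ga_j)-|k|^2.\label{shift}
\end{equation}

\begin{thm}\label{main}
There are polynomials $P_{k,p}(z,E)$, $k\in\bZ^r$, $p\ge0$, such that
\begin{equation}
G^{-n}\det(T_n(a_z)+E_n)\sim\sum_{k\in\bZ^r}\sum_{p=0}^\infty \om_k^n\,C(z_k)\,P_{k,p}(z,E)\,n^{\si(z_k)-p}\label{exp}
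\end{equation}
for all $z\in\Omega$ and all $E$. This means that, for every $N$ and uniformly on every compact set of pairs $(z,E)$,
all but finitely many terms on the right are $O(n^{-N})$, and the sum of the remaining ones differs from the
left-hand side by $O(n^{-N})$. With $\ell=\ell(k)$, the following holds.

\smallskip
{\rm (a)} $P_{k,p}=0$ if $|\ell|>m$.

\smallskip
{\rm (b)} If $|\ell|\le m$ and $F=L(z_k)ER(z_k)$, then, for every $n\ge3m$,
\[P_{k,0}(z,E)=(G\om_k)^{-n}\det\Big(T_n\big((-1)^\ell G\om_kt^{-\ell}\big)+F_n\Big).\]
In particular, $P_{k,0}(z,E)=\det(I+F/(G\om_k))$ if $\ell=0$.

\smallskip
{\rm (c)} There are polynomials $P_0=1,P_1,P_2,\ldots$ in $z$ such that $P_{k,p}(z,0)=P_p(z_k)$ if $\ell=0$, while
$P_{k,p}(z,0)=0$ if $\ell\ne0$.
\end{thm}

So the unperturbed determinant sees only the shifts with $\ell(k)=0$, and corners of size $m$ bring in the shifts
with $|\ell(k)|\le m$. Shifts with $C(z_k)=0$ do not contribute at any order. The proof gives a finite procedure for
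computing each $P_{k,p}$.

\begin{exa}
{\rm Let $m=1$. For $\ell(k)=0,1,-1$, part (b) says that $P_{k,0}$ equals
\[\det\Big(I+\frac{E}{G\om_k}\Big),\qquad \frac{E_{21}}{G\om_k},\qquad\frac{E_{12}}{G\om_k},\]
respectively. For $a=\xi_\de\eta_\ga$, the shifts $k=\pm1$ account for the exponents $(\de\mp1)(\ga\pm1)$ found in
\cite[Example 4.3]{BFGM}.

Matrix (\ref{T6}) belongs to $b=1$, $t_1=1$, $t_2=-1$, $\ga_1=\de_2=1/2$, and $\de_1=\ga_2=-1/2$. The exponent
$\si(z_k)$ takes its maximum $-1/2$ at $k=(0,0)$, $(-1,1)$, $(-1,0)$, $(0,1)$. The corresponding constants $C(z_k)$ are
$c_*/\sqrt2$, $c_*/\sqrt2$, $c_*\sqrt2$, $c_*\sqrt2$. Hence, up to $O(n^{-3/2})$,
\[\det(T_n+E_n)=c_*\sqrt{\frac2n}\cdot\begin{cases}1+\det E+E_{12}-E_{21}&\mbox{for even }n,\\
E_{11}+E_{12}+E_{21}+E_{22}&\mbox{for odd }n.\end{cases}\]
This includes what was claimed in the introduction. $\;\:\square$}
\end{exa}

\begin{exa}
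{\rm Let $0<\vartheta<\pi$, and let $a(e^{i\theta})$ be $e^{2\pi i\ka}$ for $|\theta|<\vartheta$ and $1$ on the rest of $\bT$.
Here $t_{1,2}=e^{\pm i\vartheta}$, $\ga_1=\de_2=\ka$, $\de_1=\ga_2=-\ka$, and $b=e^{2i\ka\vartheta}$. Part (c) gives
\[D_n(a)\sim\sum_{x\in\ka+\bZ}e^{2ix\vartheta n}(2n\sin\vartheta)^{-2x^2}\rG(1+x)^2\rG(1-x)^2
\Big(1+\sum_{p\ge1}\frac{Q_p(x)}{n^p}\Big)\]
with polynomials $Q_p$, for every $\ka\in\bC$. This is the expansion conjectured in \cite{IA}. It includes the lines
$\Ret\ka\in1/2+\bZ$, on which the order-by-order verification of \cite{IA} does not apply. $\;\:\square$}
\end{exa}

For $E=0$, the dominant terms of (\ref{exp}) are those of \cite{Ehr} and \cite[Theorem 1.13]{DIK}. If $b$ is analytic,
$a\in L^1$, $C(z)\neq0$, and the numbers $\Ret(\de_j-\ga_j)$ lie in an open interval of length $2$, then
\cite[Theorem 1.8]{DIK} gives the first terms of the four corner entries of $T_n^{-1}(a)$ and thus the first terms for
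$m=1$. The proof below does not use these results.

On dividing $a$ and $E$ by $G$, we may and do assume in all proofs that $G=1$.

\section{The smooth case}\label{S3}

Let $T(f)=(f_{i-l})_{i,l\ge0}$ and $H(f)=(f_{i+l+1})_{i,l\ge0}$ be the Toeplitz and Hankel operators on $\ell^2$, and let
$\ti f(t)=f(1/t)$. If $u,v$ are bounded and have no Fourier coefficients with positive index, then
\begin{equation}
T(u)H(f)T(\ti v)=H(ufv).\label{THT}
\end{equation}
In this section $a=a_-a_+$ is a $C^\infty$ symbol without zeros, with winding number zero, and with $G=1$. Put
\[\ph=\frac{a_-}{a_+},\quad\psi=\frac1\ph,\quad X=H(t^{-n}\ph),\quad Y=H(t^{-n}\ti\psi),\quad
K=\begin{pmatrix}0&Y\\X&0\end{pmatrix}.\]
The operator $K$ is of trace class on $\ell^2\oplus\ell^2$. We say that the coordinates in the two summands are of the
first and of the second type. The Geronimo-Case-Borodin-Okounkov formula \cite{GC,BO,BW} states that
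\begin{equation}
D_n(a)=\cE(a)\det(I-XY)=\cE(a)\det(I+K).\label{BO}
\end{equation}
Define $\Pi:\ell^2\oplus\ell^2\to\bC^{2m}$ by $\Pi(x,y)=(x_{m-1},\ldots,x_0,y_0,\ldots,y_{m-1})$, and let $L,R$ be as in
(\ref{LR}).

\begin{prop}\label{smooth}
{\rm (a)} If $T_n(a)$ is invertible and $Z$ is the Schur complement of the central block $T_n(a)$ in $T_{n+2m}(a)$, then
$LZR=\Pi(I+K)^{-1}\Pi^\top$.

\smallskip
{\rm (b)} Let $F=LER$. If $I+F$ is invertible and $\Theta=I-\Pi^\top(I+F)^{-1}\Pi$, then
\[\det(T_{n+2m}(a)+E_{n+2m})=\cE(a)\det(I+F)\det(I+\Theta K).\]
\end{prop}

{\em Proof.} (a) By (\ref{BO}), $I+K$ is invertible. For a function $f$ write
\[f^{\rm out}=(f_{-m},\ldots,f_{-1},f_n,\ldots,f_{n+m-1})^\top.\]
Given any vector $f^{\rm out}$, there is a unique $f=\sum_{i=-m}^{n+m-1}f_it^i$ such that $(af)_i=0$ for $0\le i<n$, and
$(af)^{\rm out}=Zf^{\rm out}$. Write
\[af=a_-\sum_{l\ge0}x_lt^{-l-1}+t^na_+\sum_{l\ge0}y_lt^l.\]
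Then $\Pi(x,y)=L(af)^{\rm out}$. Divide the last display by $a_-$ and compare the coefficients of $t^{-i-1}$; then divide it
by $a_+$ and compare the coefficients of $t^{n+i}$. We get
\[x_i+(Yy)_i=(a_+f)_{-i-1},\qquad (Xx)_i+y_i=(a_-f)_{n+i}\qquad(i\ge0).\]
This says that $(I+K)(x,y)=\Pi^\top R^{-1}f^{\rm out}$, and (a) follows.

(b) Suppose first that $T_n(a)$ is invertible. Since $\det L=\det R=1$, the determinant in question is
\[D_n(a)\det(Z+E)=\cE(a)\det(I+K)\det\big(I+F-\Pi K(I+K)^{-1}\Pi^\top\big).\]
Pulling out $I+F$ and using $\det(I+AB)=\det(I+BA)$, we arrive at the assertion. In the general case replace $a$ by
$\exp(\la\log a)$ and keep $F$ fixed. Both sides are entire in $\la$ and agree for small $\la$. \bsq

A Fredholm formula for a class of Toeplitz minors, also based on (\ref{BO}), can be found in \cite{Pet}.

\section{A single pure singularity}\label{S4}

We need a standard estimate. Let $q\ge0$ be an integer and suppose that, outside a fixed finite subset of $\bT$,
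\begin{equation}
|f^{(s)}(t)|\le A\,{\rm dist}(t)^{q-s}\qquad(0\le s\le q+2),\label{symb}
\end{equation}
where ${\rm dist}(t)$ is the distance to that set. Cut $f$ off smoothly at distance $1/|k|$, estimate the near part
trivially, and integrate the far part by parts $q+2$ times. This gives $f_k=O(A|k|^{-q-1})$. Summing over the
antidiagonals, we obtain for the trace norm
\begin{equation}
\|H(t^{-n}f)\|_1=O(An^{1-q})\qquad(q\ge2).\label{trace}
\end{equation}

Let $Q$ be the set of purely imaginary pairs $(\de,\ga)$ with $|\de|,|\ga|\le1/20$. For $(\de,\ga)\in Q$ and
$1/2\le\ro<1$ we apply Section \ref{S3} to the symbol $(1-\ro/t)^\de(1-\ro t)^\ga$. Because $|1-\ro t|\ge|1-t|/2$, the
functions $\ph$ and $\psi$ satisfy (\ref{symb}) with $q=0$, for derivatives of every order and uniformly in $\ro$.

The {\em charge} of a minor is the number of its rows of the first type minus the number of its columns of the
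first type. Put
\[\Ga_\ka(\de,\ga)=\Big(\frac{\Ga(1+\ga)}{\Ga(\de)}\Big)^{\ka}\;\;(\ka\ge0),\qquad
\Ga_\ka(\de,\ga)=\Big(\frac{\Ga(1+\de)}{\Ga(\ga)}\Big)^{-\ka}\;\;(\ka<0).\]

\begin{lem}\label{pure}
We have $\|K\|\le1/2$. As $\ro\to1$, the matrix $(I+K)^{-1}K$ converges entry-wise to a matrix $\cR$. Each fixed minor of
$\cR$ of order $\nu$ and charge $\ka$ has an asymptotic expansion
\[\Ga_\ka(\de,\ga)\,n^{\ka(\de-\ga)}\sum_{p\ge(\nu^2+\ka^2)/2}c_p(\de,\ga)\,n^{-p}\]
over integers $p$, with polynomials $c_p$. For large $n$ the minor extends holomorphically to the bidisk
$|\de|,|\ga|\le1/20$, and the expansion is uniform there.
\end{lem}

{\em Proof.} By (\ref{THT}), $X=T(a_-)H(t^{-n}a_+^{-1})$. We have $|a_-|\le e^{\pi|\de|/2}$ and, as $\ga$ is imaginary,
\[|(a_+^{-1})_k|\le\frac{|\ga|}{k}\prod_{i=1}^{k-1}\Big|1+\frac\ga i\Big|\le\frac{2|\ga|}{k}.\]
Hilbert's inequality gives $\|X\|\le2\pi|\ga|e^{\pi|\de|/2}\le1/2$. The same holds for $Y$.

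Next, recall from \cite[Theorem 10.59]{BS} that
\begin{equation}
D_n(\xi_\de\eta_\ga)=\frac{\rG(1+\de)\rG(1+\ga)}{\rG(1+\de+\ga)}\,
\frac{\rG(n+1)\rG(n+1+\de+\ga)}{\rG(n+1+\de)\rG(n+1+\ga)}.\label{Bar}
\end{equation}
The Duduchava-Roch formula \cite[Theorem 6.20]{BS} says that the $(j,k)$ entry of $T_N^{-1}(\xi_\de\eta_\ga)$ is
\begin{equation}
\sum_{l=\max(j,k)}^N\frac{\Ga(j+\ga)\Ga(k+\de)\Ga(l)}{\Ga(j)\Ga(k)\Ga(l+\de+\ga)}\,
\frac{(\de)_{l-j}}{(l-j)!}\,\frac{(\ga)_{l-k}}{(l-k)!},\label{DR}
\end{equation}
where $(x)_i=x(x+1)\cdots(x+i-1)$. Choose $m$ so large that the minor under consideration is a minor of
$\Pi\cR\Pi^\top$. Let $S^{(N)}$ be the $2m\times2m$ matrix formed by the four corner blocks of
$T_N^{-1}(\xi_\de\eta_\ga)$. Proposition \ref{smooth}(a) shows that the limit exists and that
\[\Pi\cR\Pi^\top=I-L\,[S^{(n+2m)}]^{-1}R.\]

Let $\cP$ be the ring of sequences having an asymptotic expansion $\sum_{p\ge0}c_pn^{-p}$, uniform in the bidisk, with
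polynomials $c_p(\de,\ga)$. Put $\theta_\pm=\Ga_{\pm1}(\de,\ga)n^{\pm(\de-\ga)-1}$, so that $\theta_+\theta_-=\de\ga/n^2\in\cP$.
Call a $2\times2$ block matrix {\em admissible} if the entries of its diagonal blocks are in $\cP$, those of its upper-right
block are in $\theta_+\cP$, and those of its lower-left block are in $\theta_-\cP$. A minor of charge $\ka$ of an admissible
matrix lies in $\theta_+^\ka\cP$ if $\ka\ge0$ and in $\theta_-^{-\ka}\cP$ if $\ka<0$.

For the two right corners, the sum (\ref{DR}) has at most $m$ terms. Stirling's series shows that the upper-right
entries are in $\theta_+\cP$ and that the lower-right block has entries in $\cP$ and the constant term
$T_m(\xi_{-\de})T_m(\eta_{-\ga})$. Reversing the order of the rows and columns interchanges $\de$ and $\ga$, which takes
care of the left corners. Hence $S^{(n+2m)}$ is admissible, and its determinant is in $\cP$ with constant term $1$. By
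Cramer's rule, $\Pi\cR\Pi^\top$ is admissible. This gives the expansion, except for the lower bound on $p$.

To get that bound, let $(\de,\ga)\in Q$ and $\ro<1$. Let $v_i$ be the coefficient sequence of $(1-t)^i$, placed in either
summand of $\ell^2\oplus\ell^2$. By (\ref{THT}) and (\ref{symb}), uniformly in $\ro$,
\[\|Kv_i\|+\|K^\top v_i\|=O(n^{-i-1/2}),\qquad v_i^\top Kv_l=O(n^{-i-l-1}).\]
Since $(I+K)^{-1}K=K-K(I+K)^{-1}K$, it follows that $v_i^\top\cR v_l=O(n^{-i-l-1})$. Suppose our minor has $u$ rows and $u'$
columns of the first type. By the Cauchy-Binet formula, it is a fixed linear combination of minors of the matrix
$(v_i^\top\cR v_l)$ with the same numbers $u,u'$. A sum of $u$ distinct numbers $i+1/2$ is at least $u^2/2$. So the minor is
$O(n^{-e})$ with
\[e=\tfrac12\big(u^2+(\nu-u)^2+u'^2+(\nu-u')^2\big)\ge\tfrac12(\nu^2+\ka^2),\qquad\ka=u-u'.\]
Thus the polynomials $c_p$ with $p<(\nu^2+\ka^2)/2$ vanish on $Q\cap\{\de\ga\ne0\}$ and therefore identically. \bsq

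\section{Small imaginary exponents}\label{S5}

We call $z$ {\em generic} if $1,\de_1-\ga_1,\ldots,\de_r-\ga_r$ are linearly independent over the rationals. The exponents
$\si(z_k)-p$ are then distinct, and the coefficients in an expansion such as (\ref{exp}) are unique. Indeed, suppose that
a nonempty finite sum $\sum_ic_i\zeta_i^nn^{s_i}$ with $c_i\ne0$, $|\zeta_i|=1$, and distinct $s_i$ is $o(n^{\Ret s_1})$, where
$\Ret s_1$ is maximal. Dividing by $\zeta_1^nn^{s_1+1}$ and summing over $n\le N$, we get $c_1\log N+O(1)=o(\log N)$, which is
impossible.

In this section we regard $F$ as the independent variable and put $E=L^{-1}FR^{-1}$. Let
\[\ph_j(t)=(\xi_{\de_j}\eta_{-\ga_j})(t/t_j),\qquad g_j=\frac{b_-}{b_+}\prod_{i\ne j}\ph_i.\]
The function $g_j$ is smooth near $t_j$, and $g_j(t_j)$ is an entire function of $z$ without zeros.

\begin{prop}\label{small}
There are functions $c_{k,p}(z,F)$, each equal to
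\[C(z)\prod_j\Ga_{k_j}(\de_j,\ga_j)\,g_j(t_j)^{-k_j}\]
times a polynomial in $(z,F)$, such that for every $M\ge0$
\begin{equation}
\det(T_n(a_z)+E_n)=\sum_{|k|^2+p\le M}c_{k,p}(z,F)\,\om_k^n\,n^{\si(z_k)-p}+O(n^{\si(z)-M-1}),\label{expM}
\end{equation}
uniformly for $z\in Q^r$ and bounded $F$. They have the following properties.

\smallskip
{\rm (a)} $c_{0,0}=C(z)\det(I+F)$.

\smallskip
{\rm (b)} $c_{k,p}=0$ if $|\ell(k)|>m$, and $c_{k,p}(\cdot,0)=0$ if $\ell(k)\ne0$.

\smallskip
{\rm (c)} If $d=\dim\ker(I+F)$, then $c_{k,p}(\cdot,F)=0$ unless there are integers $\nu_j\ge|k_j|$ with
\[\sum_j\nu_j\ge d,\qquad |k|^2+p\ge\sum_j\lceil(\nu_j^2+k_j^2)/2\rceil.\]
\end{prop}

The idea of separating the singularities from each other goes back to Basor \cite{Bas}. Here it is carried out to all
orders.

\medskip
{\em Proof.} Replace the $j$th singular factor of $a$ by
\[a_j^\ro(t)=(1-\ro t_j/t)^{\de_j}(1-\ro t/t_j)^{\ga_j},\qquad 1/2\le\ro<1,\]
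and call the resulting smooth symbol $a^\ro$. Until we let $\ro\to1$, the symbols $\ph,\ph_j,g_j$ and the operators $K,L,R$
refer to this regularization. Assume for the moment that $\|F\|\le1/2$. We call an operator {\em negligible} if its trace
norm is $O(n^{-M-1})$ uniformly in $\ro,z,F$.

Let $X_j,Y_j$ be the Hankel operators of Section \ref{S3} for $a_j^\ro$, and put
\[K_j=\begin{pmatrix}0&g_j(t_j)^{-1}Y_j\\ g_j(t_j)X_j&0\end{pmatrix},\qquad\cK=\diag(K_1,\ldots,K_r).\]
The operator $K_j$ arises from the operator $K$ of Section \ref{S4} by conjugation with
\begin{equation}
\diag\big(t_j^{n+1}g_j(t_j)^{-1}\Delta_j^{-1},\,\Delta_j\big),\qquad\Delta_j=\diag(t_j^{-i})_{i\ge0}.\label{conj}
\end{equation}
So $\cK$ and $(I+\cK)^{-1}$ are uniformly bounded, and $\det(I+\cK)=\prod_jD_n(a_j^\ro)/\cE(a_j^\ro)$ by (\ref{BO}).

{\em Step 1: interpolation.} Let $q=M+2$, and write $u\equiv v$ at a point if $u-v$ has a zero of order at least $q$ there.
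Let $e_j,h_j$ be the polynomials in $1/t$ and $f_j$ the polynomial in $t$, of the lowest possible degrees, such that
\begin{gather*}
e_j\equiv1,\quad h_j\equiv g_j/g_j(t_j),\quad f_j\equiv g_j(t_j)/g_j\quad\mbox{at }t_j,\\
e_j\equiv f_j\equiv0\quad\mbox{at }t_i\mbox{ for }i\ne j.
\end{gather*}
The derivatives of $\log g_j$ are affine in $z$. Hence the coefficients of $e_j,h_j,f_j$ are polynomials in $z$, and they
are continuous in $\ro$ up to $\ro=1$. Put
\[\cA_j=\diag\big(T(\ti f_j),T(e_j)\big),\qquad\cB_j=\diag\big(T(\ti h_j),I\big).\]
Let $\cA$ be the row of the $\cA_j$ and $\cB$ the column of the $\cB_j$. Since $\ph=g_j\ph_j$, the functions
\[\ph-\sum_jg_j(t_j)e_jh_j\ph_j,\qquad\frac1\ph-\sum_j\frac{f_j}{g_j(t_j)\ph_j}\]
satisfy (\ref{symb}) uniformly. By (\ref{THT}) and (\ref{trace}),
\begin{equation}
K=\cA\cK\cB+\mbox{negligible}.\label{sep1}
\end{equation}

Now consider
\[\cB_i\cA_j-1_{i=j}I=\diag\big(T(\ti h_i)T(\ti f_j)-1_{i=j}I,\;T(e_j-1_{i=j})\big).\]
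In the ring of Laurent polynomials, $\ti h_i\ti f_j-1_{i=j}$ is divisible by $(1-t_it)^q$, and $e_j-1_{i=j}$ is divisible by
$(1-t/t_i)^q$. For Laurent polynomials $u,v$, the matrix $T(uv)-T(u)T(v)$ has only finitely many nonzero entries.
Therefore, up to such a finite matrix, the above operator is
\[\diag\big(T((1-t_it)^q),\,T((1-t/t_i)^q)\big)\]
times a uniformly bounded operator. By (\ref{THT}) and (\ref{trace}), the product of $K_i$ and this diagonal operator is
negligible. Thus
\begin{equation}
\cK\cB\cA=\cK(I+\cF_0)+\mbox{negligible}.\label{sep2}
\end{equation}
Here $\cF_0$ is independent of $n$ and has a fixed finite support. It does not mix the two types of coordinates, and its
entries are polynomials in $z$ that are continuous in $\ro$ up to $\ro=1$.

{\em Step 2: reduction to a finite determinant.} By (\ref{sep1}), $\Theta K=\Theta\cA\cK\cB+N_1$ with $N_1$ negligible. Hence,
for large $n$,
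\begin{align*}
\det(I+\Theta K)&=\det(I+N_1)\det\big(I+\cK\cB(I+N_1)^{-1}\Theta\cA\big)\\
&=\det(I+N_1)\det(I+\cK+\cK\cF+N_2),
\end{align*}
where $N_2$ is negligible by (\ref{sep2}) and
\[\cF=\cF_0-\cB\Pi^\top(I+F)^{-1}\Pi\cA.\]
The matrix $\cF$ has finite support because $\cA$ and $\cB$ are banded. The determinant $\det(I+\cdot)$ is Lipschitz on
bounded sets of the trace class, so
\[\det(I+\Theta K)=\det(I+\cK)\Big[\det\big(I+(I+\cK)^{-1}\cK\cF\big)+O(n^{-M-1})\Big].\]
We insert this in Proposition \ref{smooth}(b) and let $\ro\to1$. Then $a^\ro\to a$ boundedly almost everywhere, and summing
the logarithmic series gives $\cE(a^\ro)/\prod_j\cE(a_j^\ro)\to C_0(z)$. By Lemma \ref{pure}, $(I+\cK)^{-1}\cK$ converges
entry-wise to a matrix $\cR=\diag(\cR_1,\ldots,\cR_r)$. Expanding in minors, we obtain
\begin{multline}
\det(T_{n+2m}(a)+E_{n+2m})\\
=C_0(z)\prod_jD_n(\xi_{\de_j}\eta_{\ga_j})\Big[\sum_{|\al|=|\be|}B_{\be,\al}\det\cR_{\al,\be}+O(n^{-M-1})\Big].\label{fin}
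\end{multline}
The sum is over finitely many pairs of index sets $\al,\be$, and
\begin{equation}
B_{\be,\al}=\det(I+F)\det\cF_{\be,\al}
=\det\begin{pmatrix}I+F&(\Pi\cA)_{\cdot,\al}\\(\cB\Pi^\top)_{\be,\cdot}&(\cF_0)_{\be,\al}\end{pmatrix}\label{B}
\end{equation}
is a polynomial in $(z,F)$. The left-hand side of (\ref{fin}) and the $B_{\be,\al}$ are polynomials of degree at most $2m$ in
$F$. Hence (\ref{fin}) extends from $\|F\|\le1/2$ to every bounded set of matrices $F$.

{\em Step 3: the expansion.} A nonzero minor $\det\cR_{\al,\be}$ is, up to sign, a product of minors of
$\cR_1,\ldots,\cR_r$. Let their orders be $\nu_j$ and their charges $k_j$, so that $\nu_j\ge|k_j|$. By (\ref{conj}), the $j$th
factor is a constant times $(t_j^n/g_j(t_j))^{k_j}$ times a minor as in Lemma \ref{pure}. Note that
$(\nu_j^2+k_j^2)/2\ge k_j^2$. By the asymptotic series of $\log\rG$, the second fraction in (\ref{Bar}) is $n^{\de\ga}$ times an
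element of $\cP$ with constant term $1$. Replacing $n$ by $n-2m$ and expanding once more, we get (\ref{expM}). By
uniqueness at the generic points of $Q^r$, the coefficients do not depend on $M$.

Only the empty minor contributes to $c_{0,0}$, which gives (a). The two blocks of $\cF$ that mix the types have rank at
most $m$, and they vanish if $F=0$. The numbers of indices of the first type in $\al$ and $\be$ differ by $\ell(k)$. This
proves (b). Finally, the first $2m$ columns of the matrix in (\ref{B}) have rank at most $2m-d+|\be|$. So $B_{\be,\al}=0$ if
$|\be|=\sum_j\nu_j<d$, and (c) follows from Lemma \ref{pure}. \bsq

\section{General Fisher-Hartwig determinants}\label{S6}

\begin{lem}\label{bound}
For every compact $V\subset\Omega$ there is an $A$ such that $\det(T_n(a_z)+E_n)=O(n^A)$ uniformly for $z\in V$ and bounded $E$.
\end{lem}

{\em Proof.} Suppose first that $\Ret(\de_j+\ga_j)\ge0$ on $V$. We claim that the minors of $T_n(a)$ obtained by deleting a
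bounded number of rows and columns are polynomially bounded. Let $w=|a|$. The minor with the row set $\al$ and the column
set $\be$, of $N$ elements each, is
\[\frac1{N!}\int_{\bT^N}\det(\tau_l^{-i})_{i\in\al,\,l\le N}\,\det(\tau_l^{i})_{i\in\be,\,l\le N}\,
\prod_{l=1}^Na(\tau_l)\frac{|d\tau_l|}{2\pi}.\]
By the Cauchy-Schwarz inequality, its modulus is at most the geometric mean of two principal minors of $T_n(w)$. By
Jacobi's formula, each of these is at most $D_n(w)\|T_n^{-1}(w)\|^{n-N}$.

A polynomial $f$ of degree less than $n$ satisfies $|f|^2\le n\|f\|_2^2$. Hence at least half of $\|f\|_2^2$ comes from points
at distance at least $1/(2rn)$ from all $t_j$, and there $1/w$ is polynomially bounded. So $\|T_n^{-1}(w)\|$ is polynomially
bounded.

Furthermore, $w=|b|\prod_jw_j$, where $w_j(t)=(\xi_{\overline{\mu}_j}\eta_{\mu_j})(t/t_j)$ and
$\mu_j=(\ga_j+\overline{\de}_j)/2$. H\"older's inequality in the above integral gives
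\[D_n(w)^{r+1}\le D_n(|b|^{r+1})\prod_jD_n(w_j^{r+1}).\]
The first factor is bounded by (\ref{BO}), since $G=1$. The others are polynomially bounded by (\ref{Bar}). This proves the
claim.

In the general case, take $s\in\bN$ with $\Ret(\de_j+\ga_j)+2s\ge0$ on $V$, and let $\chi=\prod_j(1-t/t_j)^s$. The claim applies
to $a|\chi|^2$. Let $B$ be the matrix whose columns are the coefficient vectors of
\[1,\,t,\,\ldots,\,t^{rs-1},\;\chi,\,t\chi,\,\ldots,\,t^{n-rs-1}\chi.\]
Then $|\det B|=1$. The matrix $B^*(T_n(a)+E_n)B$ has polynomially bounded entries, and it differs from
$\diag(0,T_{n-rs}(a|\chi|^2))$ only in a bounded number of rows and columns. Laplace expansion along these rows and columns
completes the proof. \bsq

We also need the two-constants theorem in the following form. Let $U\subset\bC^{2r}$ be open and connected with
$Q^r\subset U$, and let $V\subset U$ be compact. Then there are a compact set $V'\subset U$ and a number $\theta\in(0,1)$ such that
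\begin{equation}
\max_V|f|\le\Big(\max_{Q^r}|f|\Big)^{\theta}\Big(\max_{V'}|f|\Big)^{1-\theta}\label{two}
\end{equation}
for all $f$ holomorphic on $U$. If $V$ is a small polydisk about the origin, this is the classical theorem for a disk slit
along a segment, applied to one variable after the other. Hadamard's three circles theorem along chains of balls then
gives the general case.

\medskip
{\em Proof of Theorem \ref{main}.} {\em Step 1: continuation.} Let $U$ be a connected open set with $Q^r\subset U\subset\Omega$
on which all $c_{k,p}$ are holomorphic. For instance, we may take $U_0=\{z\in\Omega:C(z)\ne0\}$, which is the complement of a
locally finite union of complex hyperplanes. Let $V\subset U$ be compact and take $V',\theta$ from (\ref{two}).

The remainder in (\ref{expM}) is holomorphic on $U$, and it is $O(n^{r-M})$ on $Q^r$. By (\ref{shift}), $\Ret\si(z_k)$ is bounded
above on $V'$ uniformly in $k$. Together with Lemma \ref{bound}, this shows that the remainder is $O(n^A)$ on $V'$ with an
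exponent $A$ that {\em does not depend on $M$}. By (\ref{two}), it is
\[O\big(n^{\theta(r-M)+(1-\theta)A}\big)\quad\mbox{on }V.\]
This is $O(n^{-N})$ if $M$ is large. Consequently,
\begin{equation}
\det(T_n(a_z)+E_n)\sim\sum_{k,p}c_{k,p}\,\om_k^n\,n^{\si(z_k)-p}\label{expU}
\end{equation}
in the sense of the theorem, uniformly for $z$ in compact subsets of $U$ and bounded $F$, or equivalently bounded $E$.

{\em Step 2: the coefficients.} Fix $k$ with $0\le\ell=\ell(k)\le m$. The case $\ell<0$ is the same with the roles of rows and
columns interchanged. Let $z$ be generic with no $\de_j,\ga_j$ an integer, so that $z,z_k\in U_0$. Put $a'=a_{z_k}$ and
$c=(-1)^\ell\om_k$.

By (\ref{shift}), $T_n(a)/c$ results from $T_{n+\ell}(a')$ by deleting the first $\ell$ rows and the last $\ell$ columns. Let
$\widehat E$ be the matrix of order $n+\ell$ that has $E_n/c$ in this position and zeros elsewhere. Let $J$ have the
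$\ell\times\ell$ identity matrix in the upper-right corner and zeros elsewhere. Denoting the coefficient of $\la^\ell$ by
$[\la^\ell]$, we have
\begin{equation}
\det(T_n(a)+E_n)=\om_k^n\,[\la^\ell]\det\big(T_{n+\ell}(a')+\widehat E+\la J\big).\label{border}
\end{equation}
The matrix $\widehat E+\la J$ is a corner perturbation with fixed blocks of size $m+\ell$. So (\ref{expU}) applies to both
sides. Call the coefficients on the right $c'_{k',p}$. The terms with index $k'$ on the right correspond to the terms with
index $k+k'$ on the left. By uniqueness,
\begin{equation}
\sum_pc_{k,p}\,n^{-p}=\sum_p[\la^\ell]c'_{0,p}\;n^{-p}\,(1+\ell/n)^{\si(z_k)-p}\label{formal}
\end{equation}
as formal series in $1/n$. By Proposition \ref{small}, $c'_{0,p}$ is $C(z_k)$ times a polynomial in $(z,E,\la)$. Hence
$c_{k,p}=C(z_k)P_{k,p}(z,E)$ with a polynomial $P_{k,p}$. By density, this is an identity of meromorphic functions.

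If $|\ell(k)|>m$, then $c_{k,p}=0$, which is (a). Thus all $c_{k,p}$ are holomorphic on $\Omega$, and Step 1 with $U=\Omega$ proves
(\ref{exp}). Part (c) follows from Proposition \ref{small}(a),(b) and from (\ref{formal}) with $\ell=0$ and $E=0$.

It remains to prove (b). Let $L',R'$ be the matrices (\ref{LR}) for $a'$ and the block size $m+\ell$, extended to order
$n+\ell$ by an identity block in the middle. By (\ref{formal}) and Proposition \ref{small}(a),
\[P_{k,0}=[\la^\ell]\det\big(I+L'\widehat ER'+\la L'JR'\big).\]
The first block of $L'$ and the last block of $R'$ are upper triangular with unit diagonal. So $L'JR'$ is supported in the
upper-right $\ell\times\ell$ corner and has determinant $1$ there. Therefore $P_{k,0}$ is $(-1)^{n\ell}$ times the minor of
$I+L'\widehat ER'$ obtained by deleting the first $\ell$ rows and the last $\ell$ columns. The blocks of $L'$ and $R'$ being
triangular Toeplitz matrices, this submatrix is $T_n(t^{-\ell})+F_n/c$ with $F=L(z_k)ER(z_k)$. This is (b). $\;\:\square$

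\section{The limit and the growth drop}\label{S7}

Put $s_j=\Ret(\de_j-\ga_j)$ and $S=RL/G$. The upper block of $S$ is $T_m(a_+^{-1})T_m(a_-^{-1})/G$, as in \cite{BFGM}. We call
$z$ {\em regular} if $C(z)\ne0$ and, for each $j$,
\[(s_j<1\;\mbox{ or }\;\de_j=0)\qquad\mbox{and}\qquad(s_j>-1\;\mbox{ or }\;\ga_j=0).\]
Formula (\ref{limit}) with a block diagonal $S$, applied to matrices $E$ with a single nonzero entry, says in particular
that the off-diagonal corners of $T_n^{-1}(a)$ tend to zero. Hence the following theorem determines the range of validity
of (\ref{limit}) among the symbols $a_z$. Recall that $a_z$ is a constant multiple of $a_{z_k}$ if $\ell(k)=0$.

\begin{thm}\label{iff}
If $z$ is regular, then $T_n(a_z)$ is invertible for large $n$ and
\[\frac{\det(T_n(a_z)+E_n)}{D_n(a_z)}=\det(I+SE)+O(n^{-\ep}),\]
where $\ep$ is the smallest of the numbers $1$, $1-s_j$ $(\de_j\ne0)$, and $1+s_j$ $(\ga_j\ne0)$.

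Conversely, suppose $T_n(a_z)$ is invertible for large $n$ and the upper-right and lower-left corner blocks of
$T_n^{-1}(a_z)$ of every fixed size tend to zero. Then $z_k$ is regular for some $k$ with $\ell(k)=0$.
\end{thm}

{\em Proof.} Let $\Lambda=\{k:C(z_k)\ne0\}$. It is described by the conditions $k_j\le\de_j$ if $\de_j\in\bZ$ and $k_j\ge-\ga_j$
if $\ga_j\in\bZ$. Since $z\in\Omega$, it is a product of nonempty intervals. By (\ref{shift}),
\[\Ret\si(z_k)=\Ret\si(z)+\sum_j(k_js_j-k_j^2).\]
So $z$ is regular if and only if $0$ belongs to $\Lambda$ and is the only maximizer of $\Ret\si(z_k)$ on $\Lambda$. In that case
$\Ret\si(z_k)\le\Ret\si(z)-\ep$ for all other $k\in\Lambda$, and the first assertion follows from Theorem \ref{main}.

For the converse, let $\mu$ be the maximum of $\Ret\si(z_k)$ on $\Lambda$. The maximizers form a product of sets of one or two
integers. Let $k$ be the largest or the smallest maximizer in the coordinate-wise order, and let $\ell=\ell(k)$. No other
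maximizer has the same value of $\ell$. By Theorem \ref{main}(c), $|D_n(t^\ell a)|=|D_n(a_{z_k})|$ is of the exact order $n^\mu$,
while $D_n(a)=O(n^\mu)$.

If $\ell\ne0$, then by Jacobi's formula $D_{n-|\ell|}(t^\ell a)/D_n(a)$ is, up to sign, the determinant of an off-diagonal
corner block of $T_n^{-1}(a)$ of size $|\ell|$. This quotient stays away from zero, contrary to our assumption. So the
largest and the smallest maximizer both have $\ell=0$. Hence they coincide, and $z_k$ is regular. \bsq

We now turn to the case where the limit is zero.

\begin{thm}\label{drop}
Suppose $C(z)\ne0$ and $|s_j|<1$ for all $j$. Let $\ep_1\le\ep_2\le\ldots$ be the numbers
\[2i+1\pm s_j\qquad(i=0,1,2,\ldots,\;\;j=1,\ldots,r),\]
listed with multiplicity. If $\dim\ker(I+SE)=d$, then
\begin{equation}
\frac{\det(T_n(a_z)+E_n)}{D_n(a_z)}=O\big(n^{-(\ep_1+\cdots+\ep_d)}\big).\label{dropest}
\end{equation}
If $1\le d\le m$, then for almost every such $z$ there is an $E$ with $\dim\ker(I+SE)=d$ for which $O$ cannot be replaced
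by $o$.
\end{thm}

{\em Proof.} The matrices $I+SE$ and $I+F$, $F=LER$, are similar, and $|D_n(a)|$ is of the exact order $n^{\Ret\si(z)}$. By
Proposition \ref{small}(c), every nonzero term of (\ref{expU}) is $O(n^{\Ret\si(z)-e})$ with
\[e=\sum_j\Big(\lceil(\nu_j^2+k_j^2)/2\rceil-k_js_j\Big),\qquad\nu_j\ge|k_j|,\quad\sum_j\nu_j\ge d.\]
If $\nu_j-k_j$ is even, write $\nu_j=u_j+v_j$ and $k_j=u_j-v_j$. The $j$th summand is then
\[\sum_{i<u_j}(2i+1-s_j)+\sum_{i<v_j}(2i+1+s_j).\]
If $\nu_j-k_j$ is odd, the summand is the mean of its values for $k_j+1$ and $k_j-1$. In both cases it is at least the sum of
the $\nu_j$ smallest numbers $2i+1\pm s_j$. This proves (\ref{dropest}).

To prove the sharpness, suppose that $u_j$ of the numbers $\ep_1,\ldots,\ep_d$ come from the progression $2i+1-s_j$ and $v_j$
of them from $2i+1+s_j$. Put $k=u-v$ and $p=2\sum_ju_jv_j$. Then
\[\Ret\si(z_k)-p=\Ret\si(z)-(\ep_1+\cdots+\ep_d).\]
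There are finitely many possible pairs $(u,v)$, and expansions are unique for generic $z$. So it suffices to find an $F$ with
$\dim\ker(I+F)=d$ such that $c_{k,p}(\cdot,F)$ is not identically zero.

Let $I+F$ have $2m-d$ entries equal to $1$, in distinct rows and columns, and zeros elsewhere. Let its zero rows correspond
under $\Pi$ to the coordinates $x_i$, $i<\ell(u)$, and $y_i$, $i<\ell(v)$. Let its zero columns correspond to $x_i$, $i<\ell(v)$,
and $y_i$, $i<\ell(u)$. By (\ref{B}) and the Cauchy-Binet formula, the terms with $|\al|=d$ in (\ref{fin}), where
$M\ge|k|^2+p$, add up to plus or minus the minor of $\Pi\cA\cR\cB\Pi^\top$ in these rows and columns.

Consider the coefficient of $\de^u\ga^v=\prod_j\de_j^{u_j}\ga_j^{v_j}$ in the Taylor series at $z=0$ of the sum in (\ref{fin}). The
matrix $\cR_j$ vanishes at $z=0$, and its linear part is that of $K_j$. The linear parts of $Y_j$ and $X_j$ have the entries
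$\de_jt_j^{s}/s$ and $\ga_jt_j^{-s}/s$, where $s=n+1+i+l$. Hence only terms with $|\al|=d$ and the charges $k_j$ contribute.
Up to sign, the coefficient is the product of the coefficient of $\de^u$ in
\[\det\Big(\sum_j\de_jt_j^{s}\,\rho_j(s)\Big)_{0\le i,l<\ell(u)}\]
and the coefficient of $\ga^v$ in an analogous determinant of order $\ell(v)$ with $t_j^{-s}$ in place of $t_j^s$. Here $\rho_j$
is a rational function, and $s\rho_j(s)$ has a finite nonzero limit as $s\to\infty$ because $e_j,f_j,h_j$ equal $1$ at $t_j$.

Expand $\rho_j(n+1+i+l)$ in powers of $i$ and $l$ and apply the Cauchy-Binet formula. The first coefficient turns out to be
asymptotically a constant times $\om_u^nn^{-|u|^2}$. Up to nonzero factors, this constant is the product of the determinants
$\det\big(\binom{a+a'}{a}\big)_{0\le a,a'<u_j}=1$ and the square of the confluent Vandermonde determinant with the columns
$(t_j^i\,i^a)_{0\le i<\ell(u)}$, $0\le a<u_j$. So it is not zero. In the same way, the second coefficient is asymptotically a
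nonzero constant times $\om_v^{-n}n^{-|v|^2}$.

Finally, $|u|^2+|v|^2=|k|^2+p$, the factor in front of the bracket in (\ref{fin}) equals $\cE(b)\ne0$ at $z=0$, and the
expansions of Lemma \ref{pure} are uniform in a complex neighborhood of $z=0$ and may thus be differentiated. We conclude
that $\de^u\ga^v$ occurs in the Taylor series of $c_{k,p}(\cdot,F)$ with a nonzero coefficient. $\;\:\square$

\begin{exa}
{\rm Suppose $a$ is positive, so that $\ga_j=\overline{\de}_j$ and $s_j=0$. Each of the first $2r$ dimensions of $\ker(I+SE)$
lowers the exponent of $n$ by at least $1$, each of the next $2r$ dimensions lowers it by at least $3$, and so on. For one
singularity the total drop is at least $\lceil d^2/2\rceil=1,2,5,8,13,\ldots$.

The matrix that motivated \cite{BFGM} has $a(t)=|1-t|^4$, $m=1$, $E_{12}=E_{21}=1$, and $E_{11}=E_{22}=0$. Here $d=1$, in
accordance with the drop from $D_n(a)\sim n^4/12$ to $\det(T_n(a)+E_n)=(n+1)^3$. In (\ref{exp}), the shifts $k=1$ and $k=-1$
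contribute $n^3/6$ each, and the remaining $2n^3/3$ is the term with $k=0$, $p=1$. $\;\:\square$}
\end{exa}

\end{document}
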